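# Stable minimal submanifolds of a product of two complex projective spaces are complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed connected minimal submanifold of $\mathbb{CP}^{m_1}\times\mathbb{CP}^{m_2}$, of any dimension and codimension, is stable if and only if it is complex for one of the product complex structures. We also show that this statement fails for three factors, and that it fails for singular cycles in a product of two factors.

## 1. Introduction

A minimal immersion is *stable* if its second variation $Q(Y)=-\int\langle \mathcal LY,Y\rangle$ is nonnegative on normal fields, where $\mathcal L$ is the Jacobi operator. An integral cycle is *stable* if its mass has zero first variation and nonnegative second variation along the flow of every smooth vector field.

### Previous results

Lawson and Simons [LS] proved that stable submanifolds of $\mathbb{CP}^m$, and even stable integral cycles, are complex. Ohnita [O1] treated the other compact rank one symmetric spaces.

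Let $M=\mathbb{CP}^{m_1}\times \mathbb{CP}^{m_2}$, and let $J_k$ be the complex structure of the $k$-th factor. Up to sign, $M$ has two parallel complex structures, $J_1\pm J_2$. To my knowledge, the best previous results on closed stable minimal submanifolds of $M$ are the following.

* Torralbo and Urbano [TU]: stable surfaces in $\mathbb{CP}^1\times\mathbb{CP}^1$ are complex for $J_1+J_2$ or $J_1-J_2$.
* Ramirez-Luna [R]: the same holds in $M$ when the dimension or the codimension is two.
* Chen and Ramirez-Luna [CR]: there are no stable submanifolds of odd dimension.

The even-dimensional case is explicitly left open in [CR].

### New results

**Theorem A.** *Give the two factors of $M$ Fubini–Study metrics of arbitrary scales. A minimal immersion of a closed connected manifold $\Sigma$ into $M$ is stable if and only if its tangent spaces are all invariant under $J_1+J_2$, or all invariant under $J_1-J_2$.*

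No orientability is assumed. Together with known splitting theorems, this classifies the stable submanifolds of every product of simply connected compact rank one symmetric spaces with at most two complex factors.

**Corollary.** *Let each of $R_1,\dots,R_l$ be a round sphere of dimension at least $3$, a quaternionic projective space, or the Cayley plane. The closed connected stable minimal immersions into $R_1\times\dots\times R_l\times M$ are exactly the products $\Sigma_1\times\dots\times\Sigma_l\times\Sigma$. Here $\Sigma_j$ is a point, all of $R_j$, or a quaternionic or octonionic projective subspace, and $\Sigma$ is as in Theorem A.*

Theorem A is sharp in two ways. In the next two theorems, all factors have holomorphic sectional curvature $4$.

**Theorem B.** *The embedding*
$$(\mathbb{CP}^1)^3\to(\mathbb{CP}^3)^3,\qquad (z_1,z_2,z_3)\mapsto([z_1\otimes\bar z_2],[z_2\otimes\bar z_3],[z_3\otimes\bar z_1]),$$
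*is minimal and stable, but is not complex for any of the structures $\pm J_1\pm J_2\pm J_3$.*

**Theorem C.** *There is a stable $8$-dimensional integral cycle in $\mathbb{CP}^3\times\mathbb{CP}^{201}$, smooth outside two $2$-spheres, whose tangent planes are almost everywhere invariant under neither $J_1+J_2$ nor $J_1-J_2$.*

Thus the Lawson–Simons theorem extends to two factors for smooth submanifolds, but not for currents.

The proof of Theorem A starts from the averaging method of [LS, R, CR]. We then use the fact that the test fields are Jacobi fields, an idea familiar from the theory of stable harmonic maps [O2, BBBR]. This splits the part of $T\Sigma$ that couples the two factors into a holomorphic piece and an antiholomorphic piece (§3). A maximum principle shows that the two pieces cannot coexist (§4). Theorems B and C are proved in §5 and §6.

## 2. Two consequences of stability

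Let $\Sigma\to M=M_1\times M_2$ be closed, connected, minimal and stable, with second fundamental form $B$. Let $P$ and $P_k$ be the orthogonal projections onto $T=T\Sigma$ and $TM_k$. Put $G_k=P_kPP_k\in\operatorname{End}(TM_k)$.

**Lemma 1.** *For $k=1,2$, the operator $G_k$ commutes with $J_k$, and*
$$B(Pu,Pu)+B(PJ_ku,PJ_ku)=0\qquad(u\in TM_k).$$

The first assertion is due to [CR].

*Proof.* Rescale $M$ so that $M_k$ has holomorphic sectional curvature $4$. Write $J=J_k$, $G=G_k$ and $G'=JGJ^{-1}$. Let $(e_i)$ be an orthonormal basis of $T$. Differentiating the mean curvature along the flow of an ambient field $V$ gives the standard formula
$$\mathcal L(V^\perp)=\sum_i\big(\nabla^2_{e_i,e_i}V+R(V,e_i)e_i\big)^\perp-2\sum_iB(e_i,P\nabla_{e_i}V).$$

For a Hermitian matrix $A$, let $V_A$ be the field on $M_k$ that generates $\exp(tA)$. At a point $[x]$, write $A=\begin{pmatrix}a_0&v^*\\ v&A'\end{pmatrix}$ with respect to $\mathbb Cx\oplus x^\perp$. At this point $V_A=v$ and $\nabla V_A=S:=A'-a_0$.

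The curvature tensor of $M_k$ gives
$$\mathcal Rv:=\sum_iR(v,e_i)e_i=(\operatorname{tr}G-G+3G')v.$$
Since $JV_A$ is Killing, $\sum_i\nabla^2_{e_i,e_i}V_A=J\mathcal RJv=-(\operatorname{tr}G-G'+3G)v$. Therefore
$$\mathcal L(V_A^\perp)=4\big((G'-G)v\big)^\perp-2\sum_iB(e_i,PSP_ke_i).\tag{1}$$

Sum $\langle\mathcal LV_A^\perp,V_A^\perp\rangle$ over a basis of Hermitian matrices that is orthonormal for $\frac12\operatorname{tr}(A_1A_2)$. The sum does not depend on the basis, so at each point we may adapt the basis to the blocks. The result is
$$4\operatorname{tr}\big((1-G)(G'-G)\big)=2|G-G'|^2.$$
Hence $\sum_AQ(V_A^\perp)=-2\int|G-G'|^2$. Stability forces $G=G'$ and $Q(V_A^\perp)=0$ for each basis element.

Since $Q\ge0$, it follows that $\mathcal L(V_A^\perp)=0$ for every $A$. Now take $S=u\otimes u+Ju\otimes Ju$ in (1). ∎

At each point, put $T_k=T\cap TM_k$ and $N_k=T^\perp\cap TM_k$. Let $H$ be the orthogonal complement of $T_1\oplus T_2$ in $T$. Define $g_k(u,v)=\langle P_ku,P_kv\rangle$ on $H$. Lemma 1 has the following consequences.

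**(a)** *The map $P_k$ is injective on $H$, and $TM_k=T_k\oplus P_kH\oplus N_k$ is an orthogonal sum of complex subspaces.*

Indeed, $T_k$ and $N_k$ are the eigenspaces of $G_k$ for the eigenvalues $1$ and $0$. We may therefore define a complex structure $I_k$ on $T_k\oplus H$ by $P_kI_k=J_kP_k$. It preserves both summands.

**(b)** *On $H$, each of $g_1,g_2$ is invariant under each of $I_1,I_2$.*

The operator $PP_k|_H$ corresponds to $G_k$ under $P_k$, so it commutes with $I_k$. Since $g_k$ is $I_k$-invariant, so is $g_1+g_2=g_k((PP_k)^{-1}\cdot,\cdot)$.

**(c)** *$B(I_ku,v)=B(u,I_kv)$ for $u,v\in T_k\oplus H$.*

The projection $P$ maps $TM_k$ onto $T_k\oplus H$ and intertwines $J_k$ with $I_k$. So (c) is the polarized form of the identity in Lemma 1.

Note that $T$ is invariant under $J_1\pm J_2$ exactly when $I_1=\pm I_2$ on $H$.

## 3. The local structure

### The double cone

Let $E_k=\mathbb C^{m_k+1}$ and $E=E_1\oplus E_2$, with flat derivative $D$. Let $X$ be the manifold of triples $(p,x_1,x_2)$, where $p\in\Sigma$, $x_k\in E_k\setminus0$, and $([x_1],[x_2])$ is the image of $p$. It is connected, and $(x_1,x_2)$ immerses it in $E$. The fields $x_k$ and $ix_k$ are tangent to $X$.

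Properties (a)–(c) also hold for $X\to E_1\oplus E_2$, with $J_k=i$. To see this, identify $x_1^\perp\oplus x_2^\perp$ with $TM$ through the Hopf projections. The identification is complex linear and is a homothety on each factor. Passing to $X$ adds $\mathbb Cx_k$ to $T_k$, leaves $H$ and $I_k|_H$ unchanged, and multiplies $g_k$ by a positive number. This gives (a) and (b).

For (c), regard second fundamental forms as taking values in the ambient space modulo the tangent space. The Hessian of the Hopf projection vanishes on $x_k^\perp\times x_k^\perp$, so the forms of $X$ and $\Sigma$ agree on horizontal vectors. Also $B(\zeta x_k,v)\equiv\zeta P_kv$ for $\zeta\in\mathbb C$. Hence $B(i\zeta x_k,v)=B(\zeta x_k,I_kv)$ for $v\in T_k\oplus H$, which proves (c).

**Until the end of the proof of Theorem A, the symbols $T,T_k,H,N_k,P,P_k,g_k,I_k,B$ refer to $X$.** In particular $x_k\in T_k$. We work on the dense open set $\Omega\subset X$ where $\dim T_1$ and $\dim T_2$ are locally constant. There all these objects are smooth.

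### Two connections

Let $\pi_k:E\to H$ be orthogonal projection onto $P_kH$, followed by $(P_k|_H)^{-1}$. On $T$, both $\pi_1$ and $\pi_2$ equal the orthogonal projection onto $H$. The connection $\nabla^k=\pi_kD$ on $H$ preserves $g_k$ and $I_k$.

Define a symmetric tensor $b:T\times T\to H$ by
$$b(w,w')=(\pi_2-\pi_1)D_ww'=(\pi_2-\pi_1)B(w,w').$$
Put $b_w=b(w,\cdot)|_H=\nabla^2_w-\nabla^1_w$. For a section $v$ of $T_k$ we have $b(w,v)=(-1)^k\pi_kD_wv$. Hence, for $v\in T_k$, $w\in T$ and a section $u$ of $H$,
$$b(w,iv)=I_kb(w,v),\qquad \langle D_wu,v\rangle=(-1)^{k+1}g_k(u,b(w,v)).\tag{2}$$

**Lemma 2.** *On $\Omega$ we have $H=H_+\oplus H_-$, where $H_\pm=\ker(I_1\mp I_2)$. This splitting is orthogonal for $g_1$ and $g_2$, and parallel for $\nabla^1$ and $\nabla^2$. Moreover $B(H_+,H_-)=0$.*

*Proof.* Adjoints are taken with respect to $g_2$. By (b), the form
$$\nabla^1_wg_2=g_2((b_w+b_w^*)\cdot,\cdot)$$
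is $I_1$-invariant. Thus
$$[b_w+b_w^*,I_1]=0\qquad(w\in T).\tag{3}$$

*Step 1: $b_w$ commutes with $I_k$ for $w\in T_k\oplus H$.* By symmetry take $k=1$. For $w\in T_1$, (c) and (2) give $b_wI_1u=b(iw,u)=I_1b_wu$.

For $w\in H$, put $c_w=b_w+I_1b_wI_1$. The trilinear form $g_2(c_wu,u')$ on $H$ is symmetric in $(w,u)$ by (c), and skew in $(u,u')$ by (3). It therefore vanishes.

*Step 2: $\Theta=I_1I_2+I_2I_1$ is parallel for both connections.* For $v\in T_2$, put $s_v=\frac12(b_v+b_v^*)$. It commutes with $I_1$ by (3), and with $I_2$ by Step 1. From $b_{iv}=I_2b_v=b_vI_2$ we obtain
$$b_v=s_v-I_2s_{iv}.\tag{4}$$
Since $\Theta$ commutes with $I_2$, it commutes with $b_v$. The same holds for $v\in T_1$ by symmetry, and for $v\in H$ by Step 1. Hence $\nabla^1\Theta=\nabla^2\Theta$.

By Step 1, both $I_1$ and $I_2$ are $\nabla^2$-parallel along $T_1\oplus H$, and both are $\nabla^1$-parallel along $T_2\oplus H$. So $\Theta$ is parallel.

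*Step 3: the only possible eigenvalues of $\Theta$ are $\pm2$.* The operator $\Theta$ is symmetric, with spectrum in $[-2,2]$. Suppose it has an eigenvalue $-2\cos\theta$ with $\sin\theta\ne0$. On this eigenspace, $I_2=\cos\theta\,I_1+\sin\theta\,I'$, where $I'$ is an orthogonal complex structure anticommuting with $I_1$. Let $\Lambda$ be a quaternionic line for $(I_1,I')$. The commutator $[I_1,I_2]$ is invertible on $\Lambda$.

Let $\beta$ be the $N_2$-component of $B$. For $w,u\in H$ we have $\beta(w,I_2u)=i\beta(w,u)$. By (c),
$$\beta(w,I_1I_2u)=i\beta(I_1w,u)=i\beta(w,I_1u)=\beta(w,I_2I_1u).$$
Thus $\beta(H,\Lambda)=0$.

The compression of $s_v$ to $\Lambda$ is symmetric and quaternion-linear, so it is a real scalar $\sigma(v)$. By (4), the compression of $b_v$ is $\sigma(v)-\sigma(iv)I_2$. Since $b_{x_2}=\mathrm{Id}$, the linear form $\sigma$ on $T_2$ is nonzero.

Let $\mathsf R$ be the curvature of $\nabla^2$, and write $(a\wedge a')u=g_2(a',u)a-g_2(a,u)a'$. Let $v$ run over a real orthonormal basis of $T_2$, and take $w,w'\in\Lambda$. Apply the Gauss equation to the subbundle $P_2H$ of the flat bundle $E_2$, using (2) and $\beta(H,\Lambda)=0$. After compression to $\Lambda$, it gives
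$$\mathsf R(w,w')=\sum_v b_vw\wedge b_vw'=|\sigma|^2(w\wedge w'+I_2w\wedge I_2w').$$

Extend $w,w'$ to sections of $H$. By (2), the $T_2$-component of $[w,w']$ is
$$v_0=2g_2(I_2w,w')\sum_v\sigma(iv)v.$$
So $b_{v_0}$ compresses to $-2|\sigma|^2g_2(I_2w,w')I_2$.

The derivative $\nabla^2I_1=[b,I_1]$ vanishes along $T_1\oplus H$. Hence $[\mathsf R(w,w'),I_1]=-[b_{v_0},I_1]$. It follows that
$$w\wedge w'+I_2w\wedge I_2w'-2g_2(I_2w,w')I_2$$
commutes with $I_1$ on $\Lambda$. Put $w'=I_2w$ and sum over an $I_2$-unitary basis of $\Lambda$. The sum is $-6I_2$, which does not commute with $I_1$. This is a contradiction.

*Conclusion.* Since $(I_1\mp I_2)^2=-2\mp\Theta$, the spaces $H_\pm$ are the eigenspaces of $\Theta$. This proves the assertions about the splitting. For $u\in H_+$ and $v\in H_-$, the two cases of (c) give $B(I_1u,v)=B(u,I_1v)$ and $B(I_1u,v)=-B(u,I_1v)$. So $B(H_+,H_-)=0$. ∎

## 4. Proof of Theorem A

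Complex submanifolds of Kähler manifolds are stable [S]. For the converse, we show that one of $H_\pm$ vanishes on all of $\Omega$.

Let $C=P_2P|_{E_1}:E_1\to E_2$. Let $C_\pm=\frac12(C\mp iCi)$ be its complex linear and antilinear parts. For a constant vector $a\in E_1$, put
$$\xi_a=PC_+a,\qquad\eta_a=PC_-a.$$
These are tangent fields defined on **all** of $X$. They are real analytic, because minimal immersions into analytic manifolds are analytic.

On $\Omega$, let $\Pi_\pm$ be the orthogonal projection of $E$ onto $H_\pm$. By (b), $\Pi_\pm|_{E_1}$ intertwines $i$ with $I_1$. Hence $C_\pm=P_2\Pi_\pm|_{E_1}$, and
$$\xi_a=\Pi_+P_2\Pi_+a,\qquad \eta_a=\Pi_-P_2\Pi_-a,\qquad \eta_{ia}=I_1\eta_a.\tag{5}$$
In particular, the $\xi_a$ span $H_+$ and the $\eta_a$ span $H_-$.

If either family vanishes identically, the theorem follows by continuity. Suppose that neither does. By analyticity, both $H_+$ and $H_-$ are nonzero on a dense open set $\Omega'\subset\Omega$. We derive a contradiction. Below, $\xi$ and $\eta$ denote members of the two families.

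We use the following criterion for $w\in T$:
$$B(w,H_+)=0\ \text{ and }\ b(w,T_1\oplus T_2)\subset H_-\quad\Longrightarrow\quad D_w\Pi_+=0.\tag{6}$$
Indeed, for a section $u$ of $H_+$, the hypotheses and (2) give $D_wu\in H$. Then $D_wu=\nabla^1_wu\in H_+$.

By Lemma 2 and the symmetry of $b$, every $w\in H_-$ satisfies the hypotheses of (6). The same is true with the signs exchanged. Using (5), we obtain
$$D_\xi\Pi_-=0,\qquad D_\xi\eta=D_\eta\xi=0.\tag{7}$$

Call a local section $Z$ of $T_k$ *admissible* if $D_\xi Z=0$ and $D_Z\xi=0$ for all $\xi$.

**Lemma 3.** *For $k=1,2$, the admissible sections of $T_k$ are closed under Lie brackets and under multiplication by $i$. Near each point of $\Omega'$ there is a nowhere zero admissible section of $T_k$.*

*Proof.* A bracket of sections of $T_k$ is tangent and $E_k$-valued, so it lies in $T_k$. If $Z$ is admissible, then $D_Z$ commutes with every $D_\xi$. This gives closure under brackets.

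If $D_\xi Z=0$ for all $\xi$, then $B(Z,H_+)=0$. So, by (2), (5) and (6), a section $Z$ of $T_k$ is admissible if and only if
$$D_\xi Z=0\ \text{ for all }\xi,\qquad b(Z,T_1\oplus T_2)\subset H_-.\tag{8}$$
By (2), these conditions are preserved by $Z\mapsto iZ$.

For existence, choose $\eta=\eta_a$ nonzero at the given point. Put $\eta'=\eta_{ia}$ and
$$W=D_\eta\eta+D_{\eta'}\eta',\qquad Z=P_k(1-\Pi_-)W.$$
The field $W$ is tangent by (c), and its $H$-component lies in $H_-$ by Lemma 2. So $Z$ is the $T_k$-component of $W$. Differentiating $\langle\eta,x_k\rangle=\langle\eta',x_k\rangle=0$ gives
$$\langle Z,x_k\rangle=-2|P_k\eta|^2\neq0.$$
By (7), $D_\xi Z=0$.

For every tangent field $v$, Lemma 2 gives $D_v\xi\perp P_kH_-$. Differentiate $\langle D_v\xi,P_k\eta\rangle=0$ along $\eta$, and use $D_\eta D_v\xi=D_{[\eta,v]}\xi$. This yields $\langle D_v\xi,P_kD_\eta\eta\rangle=0$, and the same holds for $\eta'$. Hence $\langle D_v\xi,Z\rangle=0$. By (2), $b(v,Z)\in H_-$. So (8) holds. ∎

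Now define a smooth function on all of $X$ by
$$h=\sum_{a,a'}|D_{\xi_a}\xi_{a'}|^2,$$
where $a,a'$ run over a real basis of $E_1$. It is homogeneous of degree $-2$ under dilations of $E$. It is positive on $\Omega'$, because $\langle D_\xi\xi,x_1\rangle=-|P_1\xi|^2$.

Every admissible $Z$ satisfies $Zh=0$. Moreover
$$D_ZZ+D_{iZ}(iZ)=-i[Z,iZ],$$
and the right side is admissible by Lemma 3. Therefore
$$dh(Z)=dh(iZ)=0,\qquad \operatorname{Hess}h(Z,Z)+\operatorname{Hess}h(iZ,iZ)=0.\tag{9}$$
These are pointwise conditions on $Z$. Normalize $Z$ and take limits from $\Omega'$. We conclude that at **every** point of $X$, and for each $k$, some unit vector $Z\in T\cap E_k$ satisfies (9).

Let $q$ be a maximum point of $h$ on the compact submanifold $X_1=\{|x_1|=|x_2|=1\}$ of $X$. There are Lagrange multipliers $\alpha_1,\alpha_2$ such that
$$F=h-\alpha_1|x_1|^2-\alpha_2|x_2|^2$$
has a critical point at $q$, with $\operatorname{Hess}F\le0$ on $T_qX_1$. Homogeneity gives $\alpha_1+\alpha_2=-h(q)<0$.

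Choose $k$ with $\alpha_k<0$, and a unit vector $Z\in T_qX\cap E_k$ satisfying (9). Both $dF$ and $dh$ vanish on $Z$ and $iZ$, and $\alpha_k\ne0$. So these two vectors are tangent to $X_1$. Since $x_l$ is tangent to $X$, we have $\operatorname{Hess}|x_l|^2(w,w)=2|P_lw|^2$. Hence
$$0\ge\operatorname{Hess}F(Z,Z)+\operatorname{Hess}F(iZ,iZ)=-4\alpha_k>0.$$
This contradiction proves Theorem A. ∎

*Proof of the Corollary.* Let $M'$ be any Riemannian manifold. A closed stable minimal immersion into $R_j\times M'$ is the product of one of the listed $\Sigma_j$ with a stable immersion into $M'$. This is [TU, Theorem 1] for spheres, and [CR, Theorems 1.4 and 1.5] otherwise. (The statement in [TU] assumes dimension at least two. A closed geodesic with nonconstant spherical component is unstable, by a parallel normal field in the sphere.)

Split off the factors one at a time and apply Theorem A. Conversely, products of stable minimal immersions are stable [TU, §2]. ∎

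## 5. Three factors: proof of Theorem B

Indices are taken modulo $3$. Let $g_0$ be the product metric on $\Sigma=(\mathbb{CP}^1)^3$, and now let $T_j$ be the tangent bundle of its $j$-th factor.

The map $\phi_k=[z_k\otimes\bar z_{k+1}]$ is a projection onto two factors, followed by an isometric embedding onto a quadric. It is holomorphic for a product Kähler structure $J$ on $(\Sigma,g_0)$ that depends on $k$. So each $\phi_k$ is harmonic. The induced metric is $2g_0$, and hence the embedding is minimal.

Invariance of the tangent spaces under $\sum\epsilon_kJ_k$ would force $\epsilon_k=-\epsilon_{k-1}$ for all three $k$. This is impossible.

A normal field $V=(V_1,V_2,V_3)$ has the form
$$V_k=d\phi_k(W_k-W_{k+1})+n_k,$$
where $W_j$ is a section of $T_j$ and $n_k$ is normal to the $k$-th quadric. The shape operator $A_k$ of that quadric in the direction $n_k$ interchanges $T_k$ and $T_{k+1}$, and anticommutes with $J$.

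Take all norms with respect to $g_0$. The second variation formula shows that $Q(V)$ is a positive multiple of
$$\sum_k\mathcal I_k(V_k)-\int\sum_k|A_k|^2,\tag{10}$$
where $\mathcal I_k$ is the second variation of the energy of $\phi_k$. For a holomorphic map, Lichnerowicz's formula (see [EL]) gives
$$\mathcal I_k(V_k)=\int\sum_j|\nabla_{e_j}V_k+J\nabla_{Je_j}V_k|^2,\tag{11}$$
where $e_j\in T_j$ is a unit vector.

Fix an ordered pair $i\ne j$, and choose $k$ with $\{i,j\}=\{k,k+1\}$. Put $a_{ij}=A_ke_j$. The $T_i$-component of the $j$-th vector in (11) is $q_{ij}-2a_{ij}$, where
$$q_{ij}=\pm(\nabla_{e_j}W_i+J\nabla_{Je_j}W_i).$$

The other map $\phi_l$ that involves $z_i$ does not depend on $z_j$. In $\mathcal I_l$, the $T_i$-component of the $j$-th vector is $\pm(\nabla_{e_j}W_i\pm J\nabla_{Je_j}W_i)$. The bundle $T_i$ is flat along the $z_j$-spheres. So, by integration by parts, this component has the same $L^2$ norm as $q_{ij}$, whatever the signs.

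The twelve components selected in this way are distinct. Therefore
$$\sum_k\mathcal I_k(V_k)\ge\int\sum_{i\ne j}\big(|q_{ij}-2a_{ij}|^2+|q_{ij}|^2\big)\ge2\int\sum_{i\neq j}|a_{ij}|^2=\int\sum_k|A_k|^2.$$
So (10) is nonnegative. ∎

## 6. A singular stable cycle: proof of Theorem C

### Construction

Let $n=100$. For a unit vector $p\in\mathbb C^2$, put $p^\perp=(-\bar p_2,\bar p_1)$. Let $\nu_j(p)$, for $0\le j\le n$, be the normalized symmetric product $p^{n-j}(p^\perp)^j$. These vectors form a unitary basis of $\operatorname{Sym}^n\mathbb C^2=\mathbb C^{n+1}$. The cone
$$K=\{(\lambda p,\mu\nu_0(p)):|p|=1,\ \lambda,\mu\in\mathbb C\}\subset\mathbb C^2\oplus\mathbb C^{n+1}$$
is a complex threefold, smooth away from $0$. Put
$$S=\{(x_+,y_+;x_-,y_-)\in(K\setminus0)^2:\ |x_+|^2+|x_-|^2=|y_+|^2+|y_-|^2=1\}.$$
The radial fields $x=(x_+,x_-)$ and $y=(y_+,y_-)$ are tangent to $K\times K$. So $S$ is a smooth oriented $10$-manifold in $\mathbb S^7\times\mathbb S^{4n+3}$.

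Let $\Sigma$ and $\Sigma^{\rm hol}$ be the images of $S$ in $\mathbb{CP}^3\times\mathbb{CP}^{2n+1}$ under the maps
$$([x_+:x_-],[y_+:\bar y_-])\qquad\text{and}\qquad([x_+:x_-],[y_+:y_-]),$$
respectively. Each map is the quotient of the product of spheres by a free isometric action of a $2$-torus. Both actions preserve $S$ and have orbits of constant volume. The submanifold $\Sigma^{\rm hol}$ is complex.

The closure of the oriented $8$-manifold $\Sigma$ is semialgebraic. It is obtained by adding the two $2$-spheres $(x_\pm,y_\pm)=0$. A $7$-dimensional flat chain supported on these spheres vanishes, so $\Sigma$ defines an integral cycle.

Write $x_\pm=\lambda_\pm p_\pm$ and $y_\pm=\mu_\pm\nu_0(p_\pm)$. Put
$$s=|\lambda_-|^2,\quad t=|\mu_-|^2,\quad\rho_-=s+nt,\quad\rho_+=1-s+n(1-t).$$
Let $S^\circ$ be the set where $0<s,t<1$.

Let $e,e'$ be the vector fields $p\mapsto p^\perp$ and $p\mapsto ip^\perp$ on $\mathbb S^3$. Acting on $p_\pm$, they give tangent vectors $e_\pm=(\lambda_\pm p_\pm^\perp,\sqrt n\,\mu_\pm\nu_1(p_\pm))$ and $ie_\pm$, of squared length $\rho_\pm$. Together with $\nabla s$, $\nabla t$ and the rotations of the four scalars $\lambda_\pm,\mu_\pm$, these form an orthogonal frame of $S^\circ$. We have $|\nabla s|^2=4s(1-s)$ and $|\nabla t|^2=4t(1-t)$. The volume element is $\rho_+\rho_-\,ds\,dt$ times invariant measures in the remaining variables.

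In $\Sigma$, the plane spanned by $e_\pm$ and $ie_\pm$ is complex for $J_1\pm J_2$. On $S^\circ$, the first component of $ie_\pm$ is not tangent by itself. Hence $T\Sigma$ is invariant under neither structure there. It remains to prove stability.

### Reduction to an inequality

The normal bundle of $S$ in the product of spheres is $N_+\oplus N_-$, the sum of the normal bundles of the two copies of $K$. The second fundamental form of $K\times K$ is trace-free, and it vanishes on pairs of vectors from $\operatorname{span}(x,y)$. Thus $S$ and $\Sigma$ are minimal.

The set where one of $|x_\pm|,|y_\pm|$ is less than $\delta$ has volume $O(\delta^2)$. Logarithmic cutoffs therefore show that the cycle is stationary. They also show that it suffices to test stability on normal fields whose lifts are compactly supported in $S^\circ$.

Up to a constant factor, the second variation of either quotient is that of $S$ on invariant fields. Let $\hat A$ be the shape operator of $K\times K$. Since $\hat A_Yx=(P_1Y)^T$ and $\hat A_Yy=(P_2Y)^T$, the second variation of $S$ is
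$$Q(Y)=\int_S|\nabla^\perp Y|^2-|\hat A_Y|^2+\sum_{k=1}^2\Big(3|(P_kY)^T|^2-(\operatorname{tr}_{TS}P_k)\,|P_kY|^2\Big).$$
This form is invariant under $Y\mapsto iY$, and it has no cross terms between $N_+$ and $N_-$. By symmetry, it suffices to treat sections $Y$ of $N_+$.

Represent $Y$ modulo $TK$ by the vector $(0,\sum_{j\ge1}c_j\nu_j(p_+))$. Put $\omega=n(1-t)/\rho_+\in(0,1)$. Then $|Y|^2=|Y'|^2+|Y''|^2$, where
$$|Y'|^2=(1-\omega)|c_1|^2,\qquad|Y''|^2=\sum_{j\ge2}|c_j|^2.$$

Say that a function $F$ on $\mathbb S^3$ has *weight* $k$ if $F(e^{i\theta}p)=e^{ik\theta}F(p)$. Put $L=e+ie'$. Since $[e,e']=-2\partial_\theta$, such a function satisfies
$$\|(e\pm ie')F\|^2=\|eF\|^2+\|e'F\|^2\mp2k\|F\|^2,\qquad\text{and hence}\quad\|LF\|^2\ge-4k\|F\|^2.\tag{12}$$

The bundle $N_+$ and the coefficients of $Q$ on it do not depend on $(p_-,\arg\lambda_-,\arg\mu_-)$. Expand in these variables. A field that descends to $\Sigma$ is then a $Q$-orthogonal sum of fields with
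$$c_j=f_j(s,t,p_+)\,F(p_-)\,\lambda_+^{-a}\lambda_-^a\,\mu_+^{1-b}\bar\mu_-^{\,b},\qquad a,b\in\mathbb Z.\tag{13}$$
Here $f_j$ is compactly supported and has weight $2j-a-nb$. The function $F$ has weight $a-nb$, and is a unit eigenfunction of $-(e^2+e'^2)$ with some eigenvalue $\kappa$. By (12), $\kappa\ge2|a-nb|$.

Fix a field $Y$ of the form (13). Replace $\bar\mu_-$ by $\mu_-$, and replace $F$ by a unit eigenfunction of weight $a+nb$, with eigenvalue $\kappa'$ say. The resulting field $Y^{\rm hol}$ descends to $\Sigma^{\rm hol}$, and
$$Q(Y)=Q(Y^{\rm hol})+(\kappa-\kappa')\int|Y|^2/\rho_-.$$

For a complex submanifold, Simons' formula [S] states that
$$Q(Y^{\rm hol})=\int\sum_v|\nabla^\perp_vY^{\rm hol}+J\nabla^\perp_{Jv}Y^{\rm hol}|^2,$$
where $v$ runs over a unitary tangent frame. The operator here is the $\bar\partial$-operator of the normal bundle, so it can be computed modulo $TK$.

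Use the unitary frame in the directions $\nabla s,\nabla t,e_+,e_-$. The monomial in $Y^{\rm hol}$ is holomorphic, so the first two directions differentiate only the $f_j$. By (12), the last direction contributes $(\kappa'-2(a+nb))\int|Y|^2/\rho_-$. We obtain
$$Q(Y)=\mathcal V+\mathcal H+\big(\kappa-2(a+nb)\big)\int|Y|^2/\rho_-.\tag{14}$$
Here $\mathcal H\ge0$ is the contribution of $e_+$, and
$$\mathcal V=\sum_{j\ge1}\int\big(4s(1-s)|\partial_sf_j|^2+4t(1-t)|\partial_tf_j|^2\big)\,w_j\,ds\,dt\,dp_+,$$
$$w_j=(1-\omega)^{1-\epsilon}\rho_+\rho_-\,s^a(1-s)^{-a}\,t^b(1-t)^{1-b},$$
with $\epsilon=0$ for $j=1$ and $\epsilon=1$ for $j\geq2$. The measures are normalized so that $\int|Y|^2=\sum_j\int|f_j|^2w_j$.

If $a\le0$ or $b\le0$, then $\kappa\ge2(a+nb)$, and so $Q(Y)\ge0$. If $a,b\ge1$, then $\kappa-2(a+nb)\ge-4a$. It therefore suffices to prove
$$\mathcal V+\mathcal H\ge4a\int|Y|^2/\rho_-\qquad(a,b\ge1).\tag{15}$$

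### The estimate for $\mathcal H$

We have $L\nu_j=-2\sqrt{j(n-j+1)}\,\nu_{j-1}$. Keep only the $\nu_1$-component of $LY$, and use $1/\rho_+\ge4/(n(n-1))$. This gives
$$\mathcal H\ge\int\frac{1-\omega}{\rho_+}\Big|Lc_1-2\sqrt{2(n-1)}\,c_2\Big|^2\ge\frac4{n(n-1)}\int(1-\omega)\Big(\tfrac12|Lc_1|^2-8(n-1)|c_2|^2\Big),$$
where $L$ acts on $p_+$. The weight of $f_1$ is at most $1-n$. By (12),
$$\mathcal H\ge\int\frac8n|Y'|^2-\frac{32}n|Y''|^2.\tag{16}$$

### The estimate for $\mathcal V$

Let $r\in\{s,t\}$ and $w=w_j$, and let $\psi$ be a smooth real function. Completing the square and integrating by parts gives, for compactly supported $f$,
$$\int4r(1-r)|\partial_rf|^2w\ge\int U|f|^2w,\qquad U=\partial_r\psi+\psi\,\partial_r\log w-\frac{\psi^2}{4r(1-r)}.$$
For our weights,
$$\partial_s\log w=\frac as+\frac{a-1+\epsilon\omega}{1-s}+\frac1{\rho_-},\qquad\partial_t\log w=\frac bt+\frac{b-1-\epsilon\omega}{1-t}+\frac n{\rho_-}.$$
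We make three choices of $\psi$.

**(i)** Take $r=s$ and $\psi=2(a-1+\epsilon\omega s)$. Then
$$\partial_s\log w=\frac1s+\frac1{\rho_-}+\frac{\psi}{2s(1-s)}.$$
Since $\partial_s\omega\ge0$ and $s\le\rho_-$,
$$U\ge2\epsilon\omega+\psi\Big(\frac1s+\frac1{\rho_-}\Big)\ge\frac{4(a-1)}{\rho_-}+4\epsilon\omega.$$

**(ii)** Take $r=t$ and $\psi=\frac8n(1-t)$. Since $b\ge1$ and $nt\le\rho_-$,
$$U\ge\frac8{\rho_-}-\frac{8(2+\epsilon)}n.$$

**(iii)** When $\epsilon=1$, take $r=t$ and $\psi=2t(b-1-\omega)$. Then
$$U=2(b-1-\omega)\Big(1+b+\frac{nt}{\rho_-}\Big)+\frac{2nt(1-\omega)}{\rho_+}+\frac{t(b-1-\omega)^2}{1-t}.$$
For $b\ge2$, this is at least $6(1-\omega)$. For $b=1$, it is at least $-6\omega+nt/\rho_+=n/\rho_+-7\omega$. In both cases
$$U\ge\frac n{n+1}-7\omega.$$

Add (i), half of (ii), and, when $\epsilon=1$, half of (iii). This yields
$$\mathcal V\ge\int\frac{4a}{\rho_-}|Y|^2-\frac8n|Y'|^2+\Big(\frac n{2(n+1)}-\frac{12}n\Big)|Y''|^2.\tag{17}$$

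For $n=100$ we have $\frac n{2(n+1)}>\frac{44}n$. So the sum of (16) and (17) gives (15), and Theorem C follows. ∎

## References

[BBBR] D. Burns, F. Burstall, P. de Bartolomeis, J. Rawnsley, *Stability of harmonic maps of Kähler manifolds*, J. Differential Geom. 30 (1989).

[CR] S. Chen, A. Ramirez-Luna, *Stable submanifolds in the product of projective spaces II*, Calc. Var. Partial Differential Equations, article no. 145; arXiv:2204.07685.

[EL] J. Eells, L. Lemaire, *Selected topics in harmonic maps*, CBMS Regional Conference Series 50, Amer. Math. Soc., 1983.

[LS] H. B. Lawson, J. Simons, *On stable currents and their application to global problems in real and complex geometry*, Ann. of Math. 98 (1973).

[O1] Y. Ohnita, *Stable minimal submanifolds in compact rank one symmetric spaces*, Tohoku Math. J. 38 (1986).

[O2] Y. Ohnita, *On pluriharmonicity of stable harmonic maps*, J. London Math. Soc. 35 (1987).

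[R] A. Ramirez-Luna, *Stable submanifolds in the product of projective spaces*, arXiv:2202.00083.

[S] J. Simons, *Minimal varieties in Riemannian manifolds*, Ann. of Math. 88 (1968).

[TU] F. Torralbo, F. Urbano, *On stable compact minimal submanifolds*, Proc. Amer. Math. Soc. 142 (2014); arXiv:1012.0679.
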